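\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cJ}{\mathscr{J}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
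\newcommand{\ph}{\varphi}

\begin{document}

\title{A short proof of the anabelian theorem for \'etale homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\small{\bf Abstract} --- Schmidt and Stix proved that a smooth subvariety of a
product of hyperbolic curves over a finitely generated field of characteristic zero is
determined, functorially in isomorphisms, by its \'etale homotopy type. We give a short
proof. Like theirs, it starts from Mochizuki's theorem on curves. What remains is one
point count, made on the \'etale part of multiplication by $N$ on a semiabelian scheme.
\end{quotation}

\section{Introduction}

\subsection{Beyond the fundamental group}
Let $k$ be a finitely generated extension of $\Q$, with algebraic closure $\bar k$ and
absolute Galois group $G_k$. In this paper a \textbf{variety} is a smooth, separated,
geometrically connected scheme of finite type over a field, which is $k$ unless we say
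otherwise. Its \'etale fundamental group is an extension
\[
1\longrightarrow\Delta_X\longrightarrow\Pi_X\longrightarrow G_k\longrightarrow 1 .
\]
Grothendieck conjectured that this extension determines $X$ when $X$ is a hyperbolic
curve. After work of Nakamura and of Tamagawa \cite{Ta97}, Mochizuki established a
stronger statement.

\begin{theorem}[\cite{Mo99} Thm.~A]\label{mochizuki}
For a variety $X$ and a hyperbolic curve $C$ over $k$, the assignment $h\mapsto h_*$
identifies the dominant $k$-morphisms $X\to C$ with the $\Delta_C$-conjugacy classes of
homomorphisms $\Pi_X\to\Pi_C$ over $G_k$ with open image.
\end{theorem}

Subvarieties of products of such curves cannot be recognized by their fundamental groups.
By the Lefschetz theorem, all smooth ample divisors in a product of three proper curves
have the same one. Schmidt and Stix \cite{SS16} discovered that they can be recognized by
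the \'etale homotopy type $X_\et$ of \cite{AM69}, \cite{Fr82}. This is an object of the
homotopy category $\cH$ of pro-simplicial sets for Isaksen's model structure \cite{Is01}.
We write $\cH_k$ for the category of objects of $\cH$ over $k_\et=(\Spec k)_\et$.

\subsection{Main result}
Call a variety \textbf{embeddable} if it is isomorphic to a locally closed subscheme of a
product of hyperbolic curves over $k$. Our purpose is to give a simpler proof of the main
theorem of \cite{SS16}, in its refined form.

\begin{theorem}[\cite{SS16} Thms.~1.2 and 4.7]\label{main}
For embeddable varieties $X$ and $Y$ there are maps
\[
r:\Isom_{\cH_k}(X_\et,Y_\et)\longrightarrow\Isom_k(X,Y)
\]
such that
\begin{enumerate}
\item[\rm(a)] $r(u_\et)=u$ for every $k$-isomorphism $u:X\to Y$;
\item[\rm(b)] $r(\gamma'\gamma)=r(\gamma')r(\gamma)$ whenever $\gamma'$ and $\gamma$ are
composable;
\item[\rm(c)] $h_\et\, r(\gamma)_\et=h_\et\,\gamma$ in $\cH_k$ for every dominant
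$k$-morphism $h$ from $Y$ to a hyperbolic curve.
\end{enumerate}
Property {\rm(c)} determines $r$. In particular, $u\mapsto u_\et$ is injective and has a
functorial retraction.
\end{theorem}

\subsection{The kernel of the retraction}
The method also shortens the proofs of the two results of \cite{SS16} about the kernel of
$r$. They play no part in the proof of Theorem~\ref{main}.

\begin{theorem}[\cite{SS16} Thm.~1.9]\label{kernel}
Let $X$ be embeddable, let $\gamma$ be an automorphism of $X_\et$ in $\cH_k$ with
$r(\gamma)=\id$, and let $\ph$ be an automorphism of\/ $\Pi_X$ over $G_k$ induced by
$\gamma$. Then $\ph(\sigma)$ is $\Delta_X$-conjugate to $\sigma$ for each
$\sigma\in\Pi_X$.
\end{theorem}

\begin{theorem}[\cite{SS16} Thm.~1.5 and Cor.~1.6]\label{artin}
If $X$ and $Y$ are strongly hyperbolic Artin neighbourhoods (see
section~\ref{sec:artin}), then both maps
\[
\Isom_k(X,Y)\longrightarrow\Isom_{\cH_k}(X_\et,Y_\et)\longrightarrow
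\Isom_{G_k}(\Pi_X,\Pi_Y)/\Delta_Y
\]
are bijections.
\end{theorem}

Schmidt and Stix combine Theorem~\ref{artin} with a variant of Artin's construction of
good neighbourhoods to obtain a basis of anabelian open subsets in any variety. That part
of their work has since been extended by Hoshi \cite{Ho20} to more base fields, and by
Carlson \cite{Ca26} to all hyperbolic polycurves over sub-$p$-adic fields. These
extensions concern targets of type $K(\pi,1)$ and do not contain Theorem~\ref{main}, for
which we know of no earlier proof besides the original one.

\subsection{Outline}
We keep the plan of \cite{SS16}. Theorem~\ref{mochizuki} provides a morphism from $X$ to
a product of curves $W$ containing $Y$. Counting points of coverings over finite fields,
an idea that goes back to \cite{Ta97}, shows that this morphism lands in $Y$. Two changes
remove most of the work.

First, the original argument takes place inside $\cH$. It compares pointed and unpointed
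homotopy classes by means of the Bousfield--Kan spectral sequence, and it develops a
covering theory of pro-spaces in order to lift $\gamma$ at each base change
(\cite{SS16} \S2 and Appendix). We need neither. In section~\ref{sec:homotopy} we extract
from $\gamma$ an isomorphism of fundamental groups under which corresponding coverings
have naturally isomorphic cohomology, and we construct $r(\gamma)$ from this alone. The
passage from a map of homotopy types to a functor on coverings also appears, in
$\infty$-categorical terms, in \cite{Ca26} \S2.

Second, the count requires a covering whose rational points all lie above one given
point. In \cite{SS16} it is found by passing to curves of higher genus, separating
decomposition groups on a closed fibre by a result of Tamagawa, and lifting the resulting
covering by a theorem of Artin. In section~\ref{sec:retraction} we embed $W$ into a
commutative group and write the covering down: it is the \'etale part of multiplication
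by $N$, and it works because a finite group is killed by its order. Isogenies of Jacobians
have been used to detect points of curves over finite fields since Lang; for anabelian
applications to curves see \cite{BV20} and \cite{Ya26}.

Theorem~\ref{main} is proved by the end of section~\ref{sec:retraction}.
Sections~\ref{sec:kernel} and~\ref{sec:artin} treat the kernel.

\subsection*{Notation and conventions}
A \textbf{covering} is a finite \'etale morphism, with possibly disconnected source, and
$\Cov(X)$ is the category of coverings of $X$. Homomorphisms of profinite groups are
continuous. A homomorphism $\ph:\Pi_X\to\Pi_Y$ defines a functor
$\ph^*:\Cov(Y)\to\Cov(X)$. In this way conjugacy classes of homomorphisms correspond to
isomorphism classes of exact functors (\cite{SGA1} V \S6).

We write $\ph\sim\psi$ if $\ph$ and $\psi$ are conjugate under $\Pi_Y$. If both lie over
$G_k$, then a conjugating element maps to the centre of $G_k$, which is trivial
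(\cite{Mo99} Lemma~15.8). So in this case $\sim$ is conjugacy under $\Delta_Y$.

\section{Coverings and \'etale homotopy types}\label{sec:homotopy}

\subsection{Cohomological isomorphisms}

\begin{definition}
Let $X$ and $Y$ be varieties. An isomorphism $\ph:\Pi_X\to\Pi_Y$ over $G_k$ is
\textbf{cohomological} if there are isomorphisms of \'etale cohomology groups
\[
\rH^n(V,\Lambda)\cong\rH^n(\ph^*V,\Lambda),\qquad n\ge0,
\]
natural in $V\in\Cov(Y)$ and in the finite abelian group $\Lambda$.
\end{definition}

\begin{lemma}\label{extract}
A morphism $\gamma:X_\et\to Y_\et$ in $\cH$ determines a homomorphism
$\gamma_*:\Pi_X\to\Pi_Y$ up to conjugacy. This is compatible with composition, and
$(f_\et)_*\sim f_*$ for a morphism of varieties $f$. If $\gamma$ is an isomorphism in
$\cH_k$, then $\gamma_*$ is represented by a cohomological isomorphism.
\end{lemma}

\begin{proof}
For a pro-simplicial set $P=(P_i)$, let $\Cov(P)$ be the colimit of the categories of
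local systems of finite sets on the $P_i$. For $V\in\Cov(P)$ let $\Lambda^V$ be the local
system of $\Lambda$-valued functions on $V$. The basic comparison theorems of \'etale
homotopy theory (\cite{AM69} \S\S9--10, \cite{Fr82} \S5) identify $\Cov(X_\et)$ with
$\Cov(X)$, and $\rH^n(X_\et,\Lambda^V)$ with $\rH^n(X,\Lambda^V)=\rH^n(V,\Lambda)$.

By \cite{Is01} Thm.~7.3(d), a weak equivalence is isomorphic to a level map which, for
each $m$, is an $m$-equivalence on all sufficiently deep levels. Hence it induces an
equivalence on $\Cov$ and isomorphisms on cohomology with local coefficients. By the
universal property of localization, every morphism $\gamma$ in $\cH$ therefore induces an
exact functor $\gamma^*$ on $\Cov$, well defined and compatible with composition up to
isomorphism. This defines $\gamma_*$.

Now let $\gamma$ be an isomorphism in $\cH_k$. The composite of $\gamma_*$ with the
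surjection $\Pi_Y\to G_k$ is conjugate to $\Pi_X\to G_k$, so we may choose $\gamma_*$ over
$G_k$. Like every isomorphism in the homotopy category of a model category, $\gamma$ is a
zigzag of weak equivalences. Pull-back along this zigzag gives natural isomorphisms
$\rH^n(V,\Lambda)\cong\rH^n(\gamma^*V,\Lambda)$.
\end{proof}

Naturality in $V$ takes care of all Galois actions.

\begin{lemma}\label{galois}
Let $\ph:\Pi_X\to\Pi_Y$ be cohomological, and let $f:X\to Z$ and $g:Y\to Z$ be morphisms
of varieties with $f_*\sim g_*\ph$. Then for every field $k\subset K\subset\bar k$ and
every covering $V\to Z_K$ there are isomorphisms of $G_K$-modules
\[
\rH^n\big((X\times_ZV)\otimes_K\bar k,\Q_\ell\big)\cong
\rH^n\big((Y\times_ZV)\otimes_K\bar k,\Q_\ell\big).
\]
\end{lemma}

\begin{proof}
The functors $f^*$ and $\ph^*g^*$ are isomorphic, so
$\rH^n(X\times_ZE,\Lambda)\cong\rH^n(Y\times_ZE,\Lambda)$ naturally in $E\in\Cov(Z)$ and
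$\Lambda$. Descend $V$ to a covering $V_0\to Z_{k_0}$ with $k_0\subset K$ finite over $k$.
Take $E=V_0\otimes_{k_0}k'$ for the finite Galois extensions $k'/k_0$ in $\bar k$. By
naturality the isomorphisms commute with $G_{k_0}$ and with enlarging $k'$. Pass to the
colimit over $k'$, then to the limit over $\Lambda=\Z/\ell^m$, and invert $\ell$.
\end{proof}

\subsection{Aspherical targets}
A variety is of type $K(\pi,1)$ if its \'etale homotopy groups vanish in degrees $\ge2$.
Examples are $\Spec k$ and hyperbolic curves (\cite{Sc96} Prop.~15). The following
familiar fact is not needed to construct the functorial retraction. In
Theorem~\ref{main} it serves only to express property (c) as an equation in $\cH_k$.

\begin{lemma}\label{aspherical}
If $X$ and $Z$ are varieties and $Z$ is of type $K(\pi,1)$, then $\gamma\mapsto\gamma_*$
is a bijection from $\Hom_\cH(X_\et,Z_\et)$ to the set of conjugacy classes of
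homomorphisms $\Pi_X\to\Pi_Z$.
\end{lemma}

\begin{proof}
As $k$ is countable, $\Pi_Z$ is the limit of a tower of finite groups $\Gamma_m$ with
surjective transition maps. The nerves $B\Gamma_m$ form a tower $B\Pi_Z$ of Kan
fibrations between Kan complexes without higher homotopy, and such a tower is fibrant
(\cite{Is01} Def.~6.5, Prop.~6.6). A pointed connected simplicial set maps naturally to
the nerve of its fundamental groupoid, into which the nerve of its fundamental group
includes by a weak equivalence. Since $\pi_1(Z_\et)=\Pi_Z$ (\cite{AM69} Thm.~11.1), this
gives a morphism $Z_\et\to B\Pi_Z$ in $\cH$, which is invertible by \cite{Is01} Cor.~7.5.
The same construction for $X$ proves surjectivity: take $X_\et\to B\Pi_X\to B\Pi_Z$.

All pro-simplicial sets are cofibrant, so two morphisms $X_\et\to B\Pi_Z$ in $\cH$ are
represented by actual maps $a=(a_m)$ and $b=(b_m)$. Let $E_m$ be the universal
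$\Gamma_m$-torsor on $B\Gamma_m$. A map from a simplicial set to $B\Gamma_m$ is a functor
from its fundamental groupoid to $\Gamma_m$, and a simplicial homotopy is a natural
transformation. Thus a homotopy from $a_m$ to $b_m$ is the same as an isomorphism of
torsors $a_m^*E_m\cong b_m^*E_m$. An isomorphism of functors $a^*\cong b^*$ supplies such
isomorphisms, equivariant and compatible in $m$ by naturality. Together they form a
homotopy $X_\et\times\Delta[1]\to B\Pi_Z$ from $a$ to $b$. This proves injectivity.
\end{proof}

\section{Construction of the retraction}\label{sec:retraction}

\subsection{The trace formula}
Call a scheme over a base $S$ \textbf{good} if it is the complement of a relative normal
crossings divisor in a smooth proper $S$-scheme. In this subsection and the next, $R$ is a
regular henselian local ring whose fraction field $K$ has characteristic zero and whose
residue field $\F$ is finite of order $q$. Points of $R$-schemes are taken over $R$. Fix a
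prime $\ell\nmid q$ and an element $F\in G_K$ that lifts the arithmetic Frobenius in
$\pi_1(\Spec R)=G_\F$.

\begin{lemma}\label{trace}
If\/ $\cU'$ is a covering of a good $R$-scheme $\cU$ of pure relative dimension $d$, then
\[
q^{-d}\,\#\cU'(\F)=\sum_n(-1)^n\tr\big(F\mid\rH^n(\cU'_{\bar K},\Q_\ell)\big).
\]
\end{lemma}

\begin{proof}
We use the standard specialization theorem for a good scheme $u:\cU\to\Spec R$: if $L$ is
a lisse $\Q_\ell$-sheaf on $\cU$, tame along the boundary, then the sheaves
$\mathrm R^nu_!L$ are lisse (\cite{Ka80} 4.7.1; see also \cite{SGA4h} Th.~finitude,
Appendice). Tameness is automatic because $K$ has characteristic zero (\cite{SGA1} XIII
2.3(a)). For $L$ the direct image of $\Q_\ell$ from $\cU'$, we obtain
$G_K$-isomorphisms
$\rH^n_c(\cU'_{\bar\F},\Q_\ell)\cong\rH^n_c(\cU'_{\bar K},\Q_\ell)$. By the
Grothendieck--Lefschetz formula, $\#\cU'(\F)$ is the alternating sum of the traces of
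$F^{-1}$ on these groups. By Poincar\'e duality, the trace of $F^{-1}$ on $\rH^n_c$ is
$q^d$ times the trace of $F$ on $\rH^{2d-n}$.
\end{proof}

\subsection{Isolating a rational point}

\begin{lemma}\label{isolate}
Let $\cJ$ be the product of an abelian scheme and a torus over $R$, and let
$w\in\cJ(\F)$. There is a covering $\cV\to\cJ$ such that the image of\/ $\cV(\F)$ is
exactly $\{w\}$.
\end{lemma}

\begin{proof}
By Hensel's lemma $w$ lifts to $\cJ(R)$, so after a translation we may assume $w=0$. Put
$N=\#\cJ(\F)$. Multiplication by $N$ on $\cJ$ is a torsor under the finite flat group
scheme $\cJ[N]$. Since $R$ is henselian, the identity component $H$ of $\cJ[N]$ is a
finite flat subgroup with \'etale quotient (\cite{Tate} 3.7). Thus multiplication by $N$
factors as
\[
\cJ\longrightarrow\cV:=\cJ/H\longrightarrow\cJ ,
\]
where the second arrow is a torsor under $\cJ[N]/H$, hence a covering. As
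$H(\bar\F)=0$, the first arrow is bijective on $\bar\F$-points, and therefore on
$\F$-points. So the image of $\cV(\F)$ is $N\cdot\cJ(\F)=\{0\}$.
\end{proof}

\subsection{Comparing fibres}
Let $J$ be the product of an abelian variety and a torus over $k$, and let $f:X\to J$ and
$g:Y\to J$ be morphisms of varieties. A \textbf{good model} is an extension of this
diagram to a diagram $\cX\to\cJ\leftarrow\cY$ over a regular integral scheme $S$ of finite
type over $\Z$ with function field $k$, in which $\cX$ and $\cY$ are good and $\cJ$ is the
product of an abelian scheme and a torus. By resolution of singularities over $k$, every
model of finite type becomes good after shrinking $S$.

\begin{proposition}\label{count}
Suppose that $f_*\sim g_*\ph$ for a cohomological isomorphism $\ph:\Pi_X\to\Pi_Y$. Then in
any good model, for every finite field $\F$ of order $q$ and every $w\in\cJ(\F)$,
\[
q^{-\dim X}\,\#\{x\in\cX(\F): f(x)=w\}\;=\;q^{-\dim Y}\,\#\{y\in\cY(\F): g(y)=w\}.
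\]
\end{proposition}

\begin{proof}
Let $s\in S$ be the image of $w$, and let $R$ be the finite \'etale local extension with
residue field $\F$ of the henselization of $\mathcal O_{S,s}$. Its fraction field $K$ is
algebraic over $k$, and we embed it into $\bar k$. Take $\cV\to\cJ_R$ as in
Lemma~\ref{isolate}. Lemmas~\ref{galois} and~\ref{trace} give
\[
q^{-\dim X}\,\#(\cX\times_\cJ\cV)(\F)=q^{-\dim Y}\,\#(\cY\times_\cJ\cV)(\F).
\]
This is the asserted equation multiplied by the nonzero number $\#\cV(\F)$.
\end{proof}

\begin{corollary}\label{factor}
If moreover $g$ is an immersion, then $f$ factors through $g$.
\end{corollary}

\begin{proof}
Shrink $S$ until $\cY\to\cJ$ is an immersion. Closed points of $\cX$ have finite residue
fields, so by Proposition~\ref{count} they all belong to the locally closed subscheme
$\cX\times_\cJ\cY$ of $\cX$. Since $\cX$ is Jacobson and reduced, this subscheme is $\cX$.
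\end{proof}

\subsection{Existence, uniqueness and functoriality}
We start with two remarks on embeddings.

Every product $W$ of hyperbolic curves has an immersion into a group $J$ as above. Indeed,
over some finite extension $k'/k$, each factor of positive genus embeds into the Jacobian
of its compactification, and each factor of genus zero embeds into $\mathbb G_m$. If $J'$
is the product of these groups, take the Weil restriction $J=\mathrm{Res}_{k'/k}J'$ and
the immersion $W\hookrightarrow\mathrm{Res}_{k'/k}(W_{k'})\hookrightarrow J$.

By a \textbf{coordinate} on a variety $Y$ we mean a dominant $k$-morphism from $Y$ to a
hyperbolic curve. A non-dominant morphism from $Y$ to a curve is constant with
$k$-rational value, so it can be dropped from an immersion into a product. Hence an
embeddable $Y$ has an immersion all of whose components are coordinates. In particular, a
morphism to such a $Y$ is determined by its composites with the coordinates.

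Let $\ph:\Pi_X\to\Pi_Y$ be an isomorphism over $G_k$. For each coordinate $h:Y\to C$,
Theorem~\ref{mochizuki} gives a unique coordinate $h^\ph:X\to C$ with
$(h^\ph)_*\sim h_*\ph$. It depends only on the conjugacy class of $\ph$.

\begin{proposition}\label{construct}
If\/ $Y$ is embeddable and $\ph$ is cohomological, there is a unique $k$-morphism
$r(\ph):X\to Y$ with $h\circ r(\ph)=h^\ph$ for all coordinates $h$ on $Y$.
\end{proposition}

\begin{proof}
Choose coordinates $h_i$ such that
$\iota=(h_1,\dots,h_n):Y\to W=C_1\times\dots\times C_n$ is an immersion, and put
$f=(h_1^\ph,\dots,h_n^\ph):X\to W$. In characteristic zero, $\Pi_W$ is the fibre product
of the $\Pi_{C_i}$ over $G_k$ (\cite{SGA1} XIII 4.6). The conjugating elements in the
$\Delta_{C_i}$ therefore combine to give
\begin{equation}\label{compatible}
f_*\sim\iota_*\ph .
\end{equation}
Composing with an immersion $W\hookrightarrow J$ and applying Corollary~\ref{factor}, we
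find $\rho:X\to Y$ with $\iota\rho=f$.

If $h$ is any coordinate, the same argument for the immersion $(\iota,h)$ gives $\rho'$
with $\iota\rho'=f$ and $h\rho'=h^\ph$. The first equation forces $\rho'=\rho$. So
$r(\ph)=\rho$ has the required property, and it is unique because $\iota$ is a
monomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Using Lemma~\ref{extract}, put $r(\gamma)=r(\gamma_*)$. For a $k$-isomorphism $u$ we have
$h^{u_*}=hu$, whence (a). For composable $\gamma,\gamma'$ write $\ph=\gamma_*$ and
$\psi=\gamma'_*$. Then
\[
h\,r(\psi\ph)=h^{\psi\ph}=(h^\psi)^\ph=h^\psi\,r(\ph)=h\,r(\psi)\,r(\ph)
\]
for all coordinates $h$, whence (b). By (a) and (b), $r(\gamma)$ is an isomorphism with
inverse $r(\gamma^{-1})$.

Finally, let $u:X\to Y$ be a $k$-isomorphism and $h$ a coordinate on $Y$. By
Lemma~\ref{aspherical}, the equation $h_\et u_\et=h_\et\gamma$ is equivalent to
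$(hu)_*\sim h_*\ph$, that is, to $hu=h^\ph$. It thus holds for all $h$ exactly when
$u=r(\gamma)$. This proves (c) and the uniqueness of $r$.
\end{proof}

\section{The kernel preserves conjugacy classes}\label{sec:kernel}

We apply Proposition~\ref{count} once more, now to coverings of $X$. The use of
Chebotarev's theorem and of the cyclotomic extension is taken from \cite{SS16} \S5.

\begin{proof}[Proof of Theorem~\ref{kernel}]
Since $r(\ph)=\id$, relation \eqref{compatible} gives an immersion $j:X\to J$ such that
$j_*\ph$ and $j_*$ are conjugate under $\Delta_J$. Let $\sigma\in\Pi_X$, let $U$ be an open
subgroup containing $\sigma$, and put $U'=\ph^{-1}(U)$. The groups $U$ and $U'$ have the
same image $G_{k'}$ in $G_k$. They define coverings $X_U$ and $X_{U'}$ of $X_{k'}$, which
are varieties over $k'$. The restriction $\ph:U'\to U$ is cohomological, because coverings
of $X_U$ are coverings of $X$. So Proposition~\ref{count} applies, over $k'$, to
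$X_{U'}\to J_{k'}\leftarrow X_U$.

Choose a good model in which these two maps factor through coverings of a regular
subscheme $\cX\subset\cJ$, flat over $S$, with generic fibre $X_{k'}$. Put
$\Pi'=\Delta_XU=\Delta_XU'$, the fundamental group of $X_{k'}$. The proposition says that
the Frobenius of each closed point of $\cX$ has equally many fixed points on $\Pi'/U$ and
on $\Pi'/U'$. Every element of a finite quotient of $\pi_1(\cX)$ is such a Frobenius
(\cite{Se65} Thm.~7). As $\sigma$ fixes a point of $\Pi'/U$, it therefore fixes a coset
$\delta U'$ with $\delta\in\Delta_X$. Applying $\ph$, we see that some
$\Delta_X$-conjugate of $\ph(\sigma)$ lies in $U$.

Let $U$ shrink. Since $\Delta_X$ is compact, some $\Delta_X$-conjugate $\tau$ of
$\ph(\sigma)$ lies in the closed subgroup $\langle\sigma\rangle$ generated by $\sigma$.
The elements $\tau$ and $\sigma$ have the same image in $G_k$, so $\tau=\sigma$ if
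$\langle\sigma\rangle$ injects into $G_k$. The cyclotomic extension provides a surjection
$\Pi_X\to G_k\to\hat\Z$, and this injectivity holds for all $\sigma$ in the preimage of
$\Z\smallsetminus\{0\}$, which is dense. Finally, the set of $\sigma$ that are
$\Delta_X$-conjugate to $\ph(\sigma)$ is closed, again by compactness.
\end{proof}

\section{Towers of hyperbolic curves}\label{sec:artin}

Following \cite{SS16}, a \textbf{strongly hyperbolic Artin neighbourhood} is the top of a
tower of embeddable varieties
\[
X=X_n\longrightarrow X_{n-1}\longrightarrow\dots\longrightarrow X_0=\Spec k
\]
whose arrows are elementary fibrations with hyperbolic fibres. We recall two consequences
of the homotopy sequence of an elementary fibration in characteristic zero
(\cite{Fr82} Thm.~11.5, \cite{Ho14} Prop.~2.4). Each $X_i$ is of type $K(\pi,1)$. For
$i<m$, the map $\Pi_{X_m}\to\Pi_{X_i}$ is surjective, and its kernel is the fundamental
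group of a geometric fibre. As in \cite{Ho14} and \cite{SS16}, we apply
Theorem~\ref{mochizuki} to generic fibres. We do not need Theorem~\ref{kernel}.

\begin{proof}[Proof of Theorem~\ref{artin}]
The second map is bijective by Lemma~\ref{aspherical}, applied to the targets $X$, $Y$ and
$\Spec k$. For the first, it suffices by Theorem~\ref{main} to show that an automorphism
$\gamma$ of $X_\et$ in $\cH_k$ with $r(\gamma)=\id$ is the identity. Put $\ph=\gamma_*$, so
that
\begin{equation}\label{fix}
h_*\ph\sim h_*\qquad\text{for all coordinates $h$ on $X$.}
\end{equation}
Let $p_i:X\to X_i$ be the projections. We show $p_{i*}\ph\sim p_{i*}$ by induction on $i$.
The case $i=0$ is clear, and the case $i=n$ gives $\gamma=\id$ by Lemma~\ref{aspherical}.

Suppose the claim holds for $i-1$. After conjugating $\ph$ we may assume
$p_{i-1,*}\ph=p_{i-1,*}$. Let $K$ be the function field of $X_{i-1}$, and let $D$ and $E$
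be the generic fibres of $X$ and $X_i$ over $X_{i-1}$. By the facts recalled above,
\[
\Pi_D=\Pi_X\times_{\Pi_{X_{i-1}}}G_K,\qquad \Pi_E=\Pi_{X_i}\times_{\Pi_{X_{i-1}}}G_K .
\]
So $(p_{i*}\ph,\id)$ is a surjection $\Pi_D\to\Pi_E$ over $G_K$. By
Theorem~\ref{mochizuki} over $K$, it is induced by a dominant morphism $D\to E$. This
extends to a dominant $k$-morphism $u:X^\circ\to X_i$ on an open subscheme
$e:X^\circ\hookrightarrow X$ containing $D$. The maps $\Pi_D\to\Pi_{X^\circ}\to\Pi_X$ are
surjective, since the three schemes are normal with the same function field. Hence
$u_*\sim p_{i*}\ph\,e_*$.

For a coordinate $h$ on $X_i$, relation \eqref{fix} for $hp_i$ now gives
$(hu)_*\sim(hp_ie)_*$, so $hu=hp_ie$ by Theorem~\ref{mochizuki}. As $X_i$ is embeddable,
$u=p_ie$. Thus $p_{i*}\ph\,e_*\sim p_{i*}e_*$, and the surjectivity of $e_*$ completes the
induction.
\end{proof}

\end{document}
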